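\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\ree}{\mathbb{R}^{n+1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pom}{\partial\Omega}
\newcommand{\CME}{\mathrm{CME}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\sbf}{\mathbf{S}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Stop}{Stop}

\begin{document}

\title[Transference of Carleson measure estimates]{An elementary proof of the
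transference of Carleson measure estimates from Lipschitz domains to uniformly
rectifiable sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{28A75, 42B25, 42B37}
\keywords{Carleson measures, uniform rectifiability, Lipschitz domains,
chord-arc domains}

\begin{abstract}
Hofmann, Martell and Mayboroda proved that Carleson measure estimates pass from
Lipschitz subdomains to chord-arc domains and to complements of uniformly
rectifiable sets. Their proof and its later variants rest on the structure theory
of David and Semmes. We give a short proof, with all the quantitative conclusions,
that starts from the definition of uniform rectifiability by big pieces of
Lipschitz images and quotes nothing from that theory. The subdomains are unions of
cones, each cone being cut off where it first meets the boundary. The other
ingredients are the orthogonality of martingale differences in $\rn$ and Vitali's
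covering lemma.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

If $u$ is a bounded harmonic function in a Lipschitz domain $\Omega\subset\ree$,
$n\ge1$, then $|\nabla u|^2\dist(\cdot,\pom)\,dY$ is a Carleson measure \cite{D}.
In that setting the estimate is tied to the $A_\infty$ property of harmonic
measure, and the two remain equivalent for general divergence form operators
\cite{DJK,KKPT}. In rougher settings they are not. Harmonic measure need not be
absolutely continuous on a uniformly rectifiable set \cite{BiJo}, and yet the
Carleson measure estimate holds in the complement of every such set \cite{HMM1}.

Hofmann, Martell and Mayboroda \cite{HMM2} explained this by a principle in which
no equation appears: an arbitrary function that satisfies the estimate on Lipschitz
subdomains satisfies it on the whole complement. Our purpose is to give an
elementary proof of their principle. We first recall the notions involved.

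\begin{definition}[\textbf{ADR} and \textbf{UR}]\label{def:ur}
Let $E\subset\ree$ be closed, and let $\sigma=H^n|_E$. The set $E$ is
\textbf{Ahlfors-David regular} (ADR) if $C^{-1}r^n\le\sigma(B(x,r))\le Cr^n$
whenever $x\in E$ and $0<r<\diam E$. It is \textbf{uniformly rectifiable} (UR) if,
in addition, there are $\theta,M>1$ such that every such pair $x,r$ admits an
$M$-Lipschitz map $\rho:\rn\to\ree$ with
\[
\sigma\big(B(x,r)\cap\rho(\{|z|<r\})\big)\ge\theta^{-1}r^n.
\]
The constants $\theta,M,C$ form the \textbf{UR character} of $E$.
\end{definition}

\begin{definition}[\textbf{CAD}]\label{def:cad}
An open set $D\subset\ree$ with ADR boundary is a \textbf{chord-arc domain} (CAD)
if it has the following two properties.
\begin{enumerate}
\item[$(a)$] For $x\in\partial D$ and $0<r<\diam\partial D$, each of the sets
$B(x,r)\cap D$ and $B(x,r)\setminus\overline D$ contains a ball of radius $cr$.
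\item[$(b)$] Any $X,X'\in D$ at distance at least $s$ from $\partial D$ are joined
by a chain of at most $C(2+\log_2^+(|X-X'|/s))$ balls in $D$, each with diameter
comparable to its distance from $\partial D$.
\end{enumerate}
The constants involved form the \textbf{CAD character} of $D$.
\end{definition}

\begin{definition}[\textbf{Bounded Lipschitz domain}]\label{def:lip}
A bounded connected open set $\Omega$ is a \textbf{bounded Lipschitz domain}, with
\textbf{Lipschitz character} $(M,m,C_0)$, if $\pom$ is covered by $m$ balls
$B(x_j,r_j)$, $x_j\in\pom$, such that the following holds. The radii lie within a
factor $C_0$ of a common value, and in a cylinder about $x_j$, of radius $2r_j$ and
height $8(M+1)r_j$, the set $\Omega$ agrees with the region above an $M$-Lipschitz
graph, the axis of the cylinder being the vertical direction.
\end{definition}

\begin{definition}[\textbf{CME}]
For $\Omega\subset\ree$ open and $F\in L^2_{\rm loc}(\Omega)$, put
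\[
\|F\|_{\CME(\Omega)}:=\sup_{x\in\pom,\ 0<r<\infty}\ \frac1{r^n}
\iint_{B(x,r)\cap\Omega}|F(Y)|^2\dist(Y,\pom)\,dY.
\]
The \textbf{Carleson measure estimate} is the finiteness of this quantity.
\end{definition}

The result is \cite[Theorem 1.19]{HMM2}. We state it in the quantitative form
established in Section 3 of that paper, where $M_0$ is also allowed to depend on
the character of $D$ or $E$.

\begin{theorem}[Transference of Carleson measure estimates]\label{t:main}
There is a constant $M_0$, depending only on $n$, with the following properties.
\begin{enumerate}
\item[$(i)$] If $D\subset\ree$ is a CAD and $F\in L^2_{\rm loc}(D)$, then
\[
\|F\|_{\CME(D)}\le C\sup_\Omega\|F\|_{\CME(\Omega)},
\]
where $\Omega$ ranges over the bounded Lipschitz subdomains of $D$ with character
at most $M_0$.
\item[$(ii)$] If $E\subset\ree$ is UR and $F\in L^2_{\rm loc}(\ree\setminus E)$, then
\[
\|F\|_{\CME(\ree\setminus E)}\le C\sup_\Omega\|F\|_{\CME(\Omega)},
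\]
where $\Omega$ ranges over the bounded chord-arc subdomains of $\ree\setminus E$
with character at most $M_0$.
\item[$(iii)$] The inequality in $(ii)$ also holds when $\Omega$ ranges over the
bounded Lipschitz subdomains of $\ree\setminus E$ with character at most $M_0$.
\end{enumerate}
The constant $C$ depends only on $n$ and the character of $D$ or $E$.
\end{theorem}

Let us describe the earlier proofs. In \cite{HMM2}, part $(i)$ is derived from the
interior big pieces of Lipschitz domains of David and Jerison \cite{DJ} and a
John-Nirenberg inequality. Part $(ii)$ uses the bilateral corona decomposition and
the chord-arc sawtooth domains of \cite{HMM1}, and $(iii)$ combines the two. The
most direct previous route to $(iii)$ that we know is that of Bortz, Hoffman,
Hofmann, Luna Garc\'ia and Nystr\"om \cite{BHHLN}. They work in the parabolic
setting and point out that their construction applies to the elliptic one. They
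lift the graphs of the bilateral corona decomposition off $E$, and so obtain
Lipschitz subdomains without a chord-arc stage. Related families of star-shaped
Lipschitz subdomains were built by Mourgoglou and Tolsa \cite{MT} and, with
dimensional Lipschitz constants, by Krandel \cite{K}. All these constructions need
$E$ to be very flat, from both sides, at most scales and locations. This is
supplied by the corona theorem and the bilateral weak geometric lemma, two central
results of the monographs \cite{DS1,DS2}.

Our main observation is that no flatness is needed. Let $E$ be any ADR set and
$\Gamma$ any 1-Lipschitz graph, with no relation assumed between them. Then the
Carleson measure estimate transfers to the region where
$\dist(Y,\Gamma)\le K\dist(Y,E)$, for every $K$ (Lemma \ref{l:graph}). Indeed,
around each such $Y$ we open a cone pointing away from $\Gamma$, and we cut it off
when it first meets $E$. If this happens at distance $R$, we have found a piece of
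$E$ of measure about $R^n$ at distance about $R$ from $\Gamma$. This piece pays for
the Lipschitz domain formed by the nearby cones of the same size.

Since the lemma asks so little of $\Gamma$, the graphs can be taken straight from
the map $\rho$ of Definition \ref{def:ur}, by one stopping time on the Euclidean
dyadic cubes of $\rn$. Holes in $E$, other parts of $E$, and self-intersections of
$\rho(\rn)$ need no attention. A covering argument then gives $(iii)$, which
implies $(ii)$. We use no corona decomposition of $E$, $\beta$-numbers, dyadic
cubes on $E$, Whitney regions or sawtooth domains. Part $(i)$ follows from $(iii)$
because the boundary of a CAD is UR \cite{DJ,S}. A short proof of this known fact
is included in Appendix \ref{app}, so that $(i)$ too is proved from the
definitions.

Several devices below are classical. Unions of truncated cones, star-shaped with
respect to a ball, appear for instance in \cite{ABHM}. Counting the places where
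two ADR sets separate, and iterating over big pieces, are familiar from
\cite{DS2}; the iteration was applied to square functions in \cite{HMMM}, and it
plays the role of the John-Nirenberg lemma in \cite{HMM2}. Lemma \ref{l:stop} is a
version of the corona decomposition of a Lipschitz function \cite{DS2}, and
discarding the cubes on which a Lipschitz map degenerates is an idea used by Jones
\cite{J}. We prove each of these in the form needed. The further results of
\cite{HMM2}, on non-tangential maximal functions and $\eps$-approximability, are
not considered here.

\section{Preliminaries}

The following conventions are in force throughout.

\begin{itemize}
\item Balls are open, and $r_B$ is the radius of $B$. We write $a\lesssim b$ if
$a\le Cb$, with $C$ depending only on $n$ and the constants in the hypotheses.
\item Given an ADR set $E$, we put $\delta(Y)=\dist(Y,E)$. Note that
$\sigma(B)\lesssim r_B^n$ for every ball $B$, whatever its center and radius.
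\item A \emph{1-Lipschitz graph} is a set $\{(z,t):t=\varphi(z)\}$, in some
orthonormal coordinates, where $\varphi:\rn\to\mathbb R$ is 1-Lipschitz.
Hyperplanes are examples.
\item For a map $g$ and a set $P$, we put $\osc_Pg=\diam g(P)$.
\end{itemize}

We need only one kind of subdomain.

\begin{definition}[\textbf{Star}]
Let $N=80\sqrt{n+1}$. A \textbf{star} is the union of a non-empty family of open
convex sets which, for some $X\in\ree$ and $s>0$, all contain $B(X,s)$ and are all
contained in $B(X,Ns)$.
\end{definition}

\begin{lemma}[{cf.\ \cite[Section 1.1.8]{M}}]\label{l:star}
A star is a bounded Lipschitz domain with character depending only on $n$.
\end{lemma}

\begin{proof}
Let $\Omega$ be a star with $X=0$ and $s=1$. It is open, bounded and connected. Fix
$p\in\pom$, so that $1\le|p|\le N$. Take $-p/|p|$ as the vertical direction, and
put $B=B(p,1/2)$. If $Z\in\Omega\cap B$ and $2N|z|<t<1$, then with $\lambda=t/|p|$,
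\[
Z+(z,t)=(1-\lambda)Z+\lambda\big(Z-p+(z/\lambda,0)\big).
\]
This is a convex combination of $Z$ and a point of $B(0,1)$, so it lies in
$\Omega$. Hence $\Omega$ agrees in $B$ with $(\Omega\cap B)+\{(z,t):t>2N|z|\}$,
which is the region above a $2N$-Lipschitz graph. It remains to cover $\pom$ by
boundedly many balls centered on $\pom$, of a radius $c(n)$ so small that the
cylinders of Definition \ref{def:lip} fit in the corresponding balls $B$.
\end{proof}

\section{Transference of Carleson measure estimates}

We shall prove the following statement.

\begin{theorem}\label{t:star}
Let $E\subset\ree$ be UR, and let $F\in L^2_{\rm loc}(\ree\setminus E)$ satisfy
\begin{equation}\label{hyp}
\iint_\Omega|F(Y)|^2\dist(Y,\pom)\,dY\le(\diam\Omega)^n
\quad\text{for every star }\Omega\subset\ree\setminus E.
\end{equation}
Then $\|F\|_{\CME(\ree\setminus E)}\le C$, where $C$ depends only on $n$ and the UR
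character of $E$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{t:main}, given Theorem \ref{t:star}]
The integral in \eqref{hyp} is at most $\|F\|_{\CME(\Omega)}(\diam\Omega)^n$. So
$(iii)$ follows from Lemma \ref{l:star} and homogeneity. A bounded Lipschitz domain
is a CAD, with character controlled by its Lipschitz character, so $(ii)$ follows
after increasing $M_0$. For $(i)$, the set $E=\partial D$ is UR by Proposition
\ref{p:cad}. Extend $F$ by zero outside $D$ and apply $(iii)$, noting that a
connected subset of $\ree\setminus E$ either lies in $D$ or misses $D$.
\end{proof}

For the rest of the section $E$ is ADR, $F$ satisfies \eqref{hyp}, and $\mu$ is the
measure $|F|^2\delta\,dY$ carried by $\ree\setminus E$. We bound $\mu$ first near a
Lipschitz graph, then near a big piece of $E$, and finally on balls.

\subsection{From Lipschitz domains to the vicinity of a graph}

\begin{lemma}\label{l:graph}
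Let $\Gamma$ be any 1-Lipschitz graph, and let $K\ge1$, $x\in E$ and $r>0$. Then
\[
\mu\big(\{Y\in B(x,r):\ \dist(Y,\Gamma)\le K\delta(Y)\}\big)\le Cr^n,
\]
where $C$ depends only on $n$, $K$ and the ADR constant of $E$.
\end{lemma}

\begin{proof}
Let $S$ be the set in question, with the points of $E$ removed. Write
$\Gamma=\{t=\varphi(z)\}$, $e=(0,1)$ and $h(z,t)=t-\varphi(z)$. The function $h$ is
2-Lipschitz and vanishes on $\Gamma$, so $|h|\le2K\delta$ on $S$. Put
$w=\delta+|h|$, a 3-Lipschitz function.

\smallskip\noindent\textbf{Step 1: the cones.}
To each $Y\in S$ we attach a number $R=R_Y\in(0,r]$ and an open convex set
$\Lambda_Y\subset\ree\setminus E$ such that
\begin{enumerate}
\item[$(a)$] $B(Y,\delta(Y)/10)\subset\Lambda_Y\subset B(Y,2R)$, and $\Lambda_Y$
contains a ball of radius $R/5$;
\item[$(b)$] if $R<r$, there is $p\in(E\cup\Gamma)\cap B(Y,2R)$ with
$R/3\le w(p)\le7KR$.
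\end{enumerate}

If $|h(Y)|\le\delta(Y)/2$, take $R=\delta(Y)$, $\Lambda_Y=B(Y,R)$ and
$p=Y-h(Y)e\in\Gamma$. Then $w(p)=\delta(p)\in[R/2,3R/2]$.

Otherwise we may assume, by symmetry, that $h(Y)>\delta(Y)/2$. Put
$V=Y-\frac14\delta(Y)e$, so that $h(V)>0$, and let
\[
\mathcal C=V+\{(z,t):t>2|z|\},\quad
R=\min\{r,\dist(V,E\cap\overline{\mathcal C})\},\quad
\Lambda_Y=\mathcal C\cap B(V,R),
\]
where the distance to the empty set is infinite. Then $\Lambda_Y$ misses $E$. Also
$R\ge\frac34\delta(Y)$, so $\overline{\Lambda_Y}\subset B(Y,2R)$. For $0<s\le R/2$
the ball $B(V+se,2s/5)$ lies in $\Lambda_Y$, and the choices $s=\delta(Y)/4$ and
$s=R/2$ give $(a)$. If $R<r$, there is a point
$p=V+(z,t)\in E\cap\overline{\mathcal C}$ with $|p-V|=R$. Then $w(p)=|h(p)|$, and
$(b)$ follows from
\[
R/3\le t/2\le t-|z|\le h(p)\le h(Y)+4R\le2K\delta(Y)+4R\le7KR.
\]

\smallskip\noindent\textbf{Step 2: the stars.}
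By $(a)$ we can choose a dyadic cube $I_Y$ of $\ree$ with $I_Y\subset\Lambda_Y$ and
$R_Y/10\le\diam I_Y<R_Y/5$. For each of the countably many cubes $I$ so chosen, let
\[
\Omega_I=\bigcup_{Y\in S:\ I_Y=I}\Lambda_Y.
\]
All sets in this union contain $I$ and lie within distance $40\diam I$ of its
center. So $\Omega_I$ is a star in $\ree\setminus E$, of diameter at most
$80\diam I$. By $(a)$, $\delta(Y)\le10\dist(Y,\pom_{I_Y})$ for $Y\in S$. Therefore
\eqref{hyp} gives
\begin{equation}\label{sumI}
\mu(S)\le10\sum_I\iint_{\Omega_I}|F(Y)|^2\dist(Y,\pom_I)\,dY
\lesssim\sum_I(\diam I)^n.
\end{equation}

\smallskip\noindent\textbf{Step 3: counting.}
For each $I$ fix one $Y$ with $I_Y=I$, and let $R=R_Y$. If $|Y-x|\le3R$, then
$I\subset B(x,50\diam I)$. There are boundedly many such cubes of each size, and
$\diam I<r$, so they contribute at most $Cr^n$ to \eqref{sumI}.

If $|Y-x|>3R$, then $R<r/3$. Take $p$ from $(b)$ and put
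$B_I=B(p,R/20)\subset B(x,2r)$. We have
$H^n(B_I\cap(E\cup\Gamma))\gtrsim R^n$. This is clear if $p\in\Gamma$, and for
$p\in E$ it is the ADR property, because then $R<|p-x|\le\diam E$. Moreover, any
$q\in B_I$ satisfies $R/6\le w(q)\le8KR$ and $I\subset B(q,5R)$. Thus $q$
determines the size of $I$, and then $I$ itself, up to boundedly many choices. The
balls $B_I$ therefore have bounded overlap, and these cubes contribute at most
$CH^n\big((E\cup\Gamma)\cap B(x,2r)\big)\lesssim r^n$.
\end{proof}

\begin{remark}
A reader who accepts the corona theorem of \cite{DS1} can finish at this point.
Lemma \ref{l:graph} bounds the mass that $\mu$ gives to the Whitney regions of a
stopping time regime by the measure of its top cube. With a hyperplane as $\Gamma$,
it also handles each bad cube and the scales above $\diam E$. One then sums by the
packing condition. Only one-sided approximation by graphs is involved, with no
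smallness. In what follows we do without that theorem.
\end{remark}

\subsection{From graphs to a big piece of $E$}

Given a closed cube $P_0\subset\rn$, its \emph{dyadic subcubes} are $P_0$ and the
closed cubes $P$ obtained from it by repeated bisection. We write $z_P$ for the
center of $P$ and $\ell(P)$ for its side length.

\begin{lemma}\label{l:stop}
Let $\rho:P_0\to\ree$ be 1-Lipschitz, let $\eps>0$, and let $A_P$ be the linear map
$|P|^{-1}\int_P\nabla\rho$. There is a family $\cT\ni P_0$ of dyadic subcubes such
that $\sum_{T\in\cT}|T|\le C(n,\eps)|P_0|$ and
\begin{equation}\label{flat}
\osc_P(\rho-A_T)\le\eps\,\ell(P)\qquad\text{for }T\in\cT,\ P\in\sbf(T).
\end{equation}
Here $\sbf(T)$ consists of the dyadic $P\subsetneq T$ for which $T$ is the smallest
member of $\cT$ containing $P$.
\end{lemma}

\begin{proof}
Let $\Stop(T)$ be the family of maximal dyadic $P\subsetneq T$ with
$\osc_P(\rho-A_T)>\eps\ell(P)$. Let $\cT$ be the smallest family that contains
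$P_0$ and, with each $T$, all members of $\Stop(T)$. Then \eqref{flat} holds.

Fix $m\ge1$ such that $\eta=2^{-m}\le\eps/(5n^{3/2})$. We claim that each
$P\in\Stop(T)$ has a dyadic subcube $P^*$ of side $\eta\ell(P)$ with
$|A_{P^*}-A_T|>\eta$ (Hilbert-Schmidt norm). Suppose not, and consider the
2-Lipschitz map $g=\rho-A_T$. By the fundamental theorem of calculus, the means of
$g$ over two opposite faces of such a subcube differ by at most $\eta^2\ell(P)$. On
each face, $g$ is within $2\sqrt n\,\eta\ell(P)$ of its mean. Summing along a row
of $1/\eta$ subcubes, we see that $g$ oscillates by at most $5\sqrt n\,\eta\ell(P)$
on any segment in $P$ parallel to an axis. Hence $\osc_Pg\le\eps\ell(P)$, a
contradiction.

For a dyadic $Q$, let $\Delta_Q=\sum_{Q'}(A_{Q'}-A_Q)1_{Q'}$, the sum being over
the dyadic children of $Q$. These are the martingale differences of $\nabla\rho$.
They are orthogonal, and $\sum_Q\|\Delta_Q\|_2^2\le n|P_0|$. Let $\cQ(T)$ be the
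set of $Q$ such that $P^*\subsetneq Q\subset T$ for some $P\in\Stop(T)$. On each
such $P^*$, the sum $\sum_{Q\in\cQ(T)}\Delta_Q$ telescopes to $A_{P^*}-A_T$. Thus
\[
\eta^{n+2}\sum_{P\in\Stop(T)}|P|
\le\sum_{P\in\Stop(T)}|A_{P^*}-A_T|^2|P^*|
\le\sum_{Q\in\cQ(T)}\|\Delta_Q\|_2^2.
\]
A given $Q$ lies in $\cQ(T)$ for at most $m+1$ cubes $T\in\cT$. Indeed, if
$P\subsetneq Q$, then $T$ is the smallest member of $\cT$ containing $Q$. If
$P^*\subsetneq Q\subset P$, there are at most $m$ choices of $P$, and $P$
determines $T$. Summing over $T\in\cT$ completes the proof.
\end{proof}

\begin{lemma}\label{l:piece}
Suppose that $E$ is UR. For every ball $B$ centered on $E$ with $r_B<\diam E$,
there is a Borel set $G_B\subset E\cap B$ such that $\sigma(G_B)\gtrsim r_B^n$ and
$\mu(S_B)\lesssim r_B^n$, where
\[
S_B=\{Y:\ \dist(Y,G_B)<4\delta(Y),\ \ \delta(Y)\le15r_B\}.
\]
\end{lemma}

\begin{proof}
Rescaling the map of Definition \ref{def:ur}, we get a cube $P_0$ of side $15Mr_B$
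and a 1-Lipschitz map $\rho:P_0\to\ree$ with $\sigma(B\cap\rho(P_0))\ge2a|P_0|$,
where $a=a(n,\theta,M)>0$. Call a dyadic subcube $P$ \emph{thin} if
$\sigma(\rho(P))\le a|P|$, and \emph{thick} otherwise. Put
\[
G_B=\big(E\cap B\cap\rho(P_0)\big)\setminus\bigcup_{P\text{ thin}}\rho(P).
\]
Summing over the maximal thin cubes shows that $\sigma(G_B)\ge a|P_0|$.

Apply Lemma \ref{l:stop}, with $\eps\le1/8$ to be fixed in a moment. We claim that
for each $T\in\cT$ there is a 1-Lipschitz graph $\Gamma_T$ such that
\begin{equation}\label{near}
\dist(\rho(z),\Gamma_T)\le2\sqrt n\,\ell(P)
\quad\text{whenever $z\in P$ and $P\in\sbf(T)\cup\{T\}$ is thick.}
\end{equation}
If $\sbf(T)$ contains no thick cube, any hyperplane through $\rho(z_T)$ will do. So
assume that some $P\in\sbf(T)$ is thick.

First, $|A_Tv|\ge8\eps$ for all unit vectors $v$. Indeed, if this fails for $v$,
then by \eqref{flat} the set $\rho(P)$ lies within distance $C\eps\ell(P)$ of the
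affine subspace $\rho(z_P)+A_T(v^\perp)$, whose dimension is at most $n-1$. Having
diameter at most $\sqrt n\,\ell(P)$, it is covered by $C\eps^{1-n}$ balls of radius
$C\eps\ell(P)$. So $\sigma(\rho(P))\le C_1\eps|P|$, with $C_1$ depending only on
$n$ and the ADR constant. We fix $\eps=\min\{1/8,a/C_1\}$, and this contradicts the
thickness of $P$.

Next, let $P,P'\in\sbf(T)$ be arbitrary, and put
$s=|z_P-z_{P'}|+\ell(P)+\ell(P')$. Let $\ell$ be the least dyadic side length with
$\ell\ge\min\{s,\ell(T)/2\}$. The dyadic cubes of side $\ell$ that contain $P$ and
$P'$ belong to $\sbf(T)$. They have a common point, since either both are children
of $T$ or their distance is less than $\ell$. So \eqref{flat} gives
\[
|\rho(z_P)-\rho(z_{P'})-A_T(z_P-z_{P'})|\le2\eps\ell\le4\eps s.
\]
Choose coordinates $(y,t)$ in $\ree$ in which the range of $A_T$ is $\{t=0\}$, and
write $\rho(z_P)=(y_P,t_P)$. Then $|t_P-t_{P'}|\le4\eps s$ and
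$|y_P-y_{P'}|\ge8\eps|z_P-z_{P'}|-4\eps s$, whence
\[
|t_P-t_{P'}|\le|y_P-y_{P'}|+\ell(P)+\ell(P').
\]
It follows that $\varphi(y)=\inf_{P\in\sbf(T)}\big(t_P+|y-y_P|+\ell(P)\big)$ is
finite and 1-Lipschitz, and that $|\varphi(y_P)-t_P|\le\ell(P)$ for $P\in\sbf(T)$.
Let $\Gamma_T$ be its graph. Since $\diam\rho(P)\le\sqrt n\,\ell(P)$, we obtain
\eqref{near} for $P\in\sbf(T)$. We obtain it for $P=T$ as well, because $\sbf(T)$
is not empty.

Now let $Y\in S_B$. Pick $z\in P_0$ with $\rho(z)\in G_B$ and
$|Y-\rho(z)|<4\delta(Y)$. As $\delta(Y)\le\ell(P_0)$, there is a dyadic $P\ni z$
with $\ell(P)/2<\delta(Y)\le\ell(P)$. Let $T$ be the smallest member of $\cT$
containing $P$. Both $P$ and $T$ are thick, by the definition of $G_B$. For each
thick $T\in\cT$ fix a point $x_T\in E\cap\rho(T)$. With $K=8\sqrt n$, \eqref{near}
shows that
\[
S_B\subset\bigcup_{T\in\cT\text{ thick}}
\{Y\in B(x_T,K\ell(T)):\ \dist(Y,\Gamma_T)\le K\delta(Y)\}.
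\]
By Lemmas \ref{l:graph} and \ref{l:stop},
$\mu(S_B)\lesssim\sum_{T\in\cT}|T|\lesssim r_B^n$.
\end{proof}

\subsection{From big pieces to the complement of a UR set}

\begin{proof}[Proof of Theorem \ref{t:star}]
Fix $x_0\in E$ and $0<r<\infty$. We must show that $\mu(B(x_0,r))\lesssim r^n$.

We define closed sets $E_0\subset E_1\subset\dots\subset E$, starting from
$E_0=\{x_0\}\cup(E\setminus B(x_0,3r))$. Given $E_k$, let $d_k=\dist(\cdot,E_k)$.
The balls $B(x,d_k(x)/10)$, $x\in E\setminus E_k$, miss $E_k$ and have radii less
than $\min\{r,\diam E\}$. By Vitali's lemma they have a disjoint subfamily $\cB_k$
such that the balls $5B$, $B\in\cB_k$, cover $E\setminus E_k$. Note that
\begin{equation}\label{dk}
5r_B<d_k<15r_B\quad\text{on }5B,\qquad B\in\cB_k.
\end{equation}
Let $E_{k+1}$ be the closure of $E_k\cup\bigcup_{B\in\cB_k}G_B$. The sets $G_B$,
for all $k$ and all $B\in\cB_k$, are disjoint subsets of $B(x_0,3r)$. Hence
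\begin{equation}\label{pack}
\sum_k\sum_{B\in\cB_k}r_B^n\lesssim\sigma(B(x_0,3r))\lesssim r^n.
\end{equation}
In particular, by \eqref{dk}, $d_k\to0$ on $E$. We claim that
\begin{equation}\label{cover}
B(x_0,r)\setminus E\subset\{Y\in B(x_0,r):|Y-x_0|<2\delta(Y)\}
\cup\bigcup_k\bigcup_{B\in\cB_k}S_B.
\end{equation}
This will finish the proof. The first set on the right has $\mu$-measure
$\lesssim r^n$ by Lemma \ref{l:graph}, applied to a hyperplane through $x_0$, and
so does the union by Lemma \ref{l:piece} and \eqref{pack}.

Let $Y\in B(x_0,r)\setminus E$, and let $y\in E$ be a nearest point, so that
$\delta(Y)<r$ and $|y-x_0|<2r$. If $d_0(y)<\delta(Y)$, then $|y-x_0|<\delta(Y)$,
and $Y$ lies in the first set. Otherwise there is $k$ with
$d_{k+1}(y)<\delta(Y)\le d_k(y)$, and we distinguish two cases.

If $d_k(y)\ge2\delta(Y)$, take $B\in\cB_k$ and $q\in G_B$ with $|y-q|<\delta(Y)$.
Then $|Y-q|<2\delta(Y)$ and $\delta(Y)<d_k(q)<15r_B$, so $Y\in S_B$.

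If $d_k(y)<2\delta(Y)$, take $B\in\cB_k$ with $y\in5B$. By \eqref{dk},
$\frac52r_B<\delta(Y)<15r_B$. Hence $\dist(Y,G_B)<\delta(Y)+6r_B<4\delta(Y)$, and
again $Y\in S_B$. This proves \eqref{cover}.
\end{proof}

\appendix

\section{Chord-arc domains have UR boundaries}\label{app}

The next result is due to David and Jerison \cite{DJ} and Semmes \cite{S}, and is
used only for part $(i)$ of Theorem \ref{t:main}. The projection and the maximal
function in the proof come from \cite{DJ}.

\begin{proposition}\label{p:cad}
Let $D\subset\ree$ be an open set that satisfies $(a)$ of Definition \ref{def:cad},
and whose boundary $E$ is ADR. Then $E$ is UR, with character depending only on
$n$, $c$ and the ADR constant.
\end{proposition}

\begin{proof}
Fix $x\in E$ and $0<r<\diam E$, and rescale so that $r=1$. Choose coordinates in
which the interior ball given by $(a)$ is $B(0,c)$ and the exterior ball is
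centered on the negative $t$-axis. Let $\pi(z,t)=z$ and $U=\{z\in\rn:|z|<c/2\}$.
For $z\in U$, move down from $(z,0)$ until the first point $p(z)=(z,g(z))$ of $E$.
The closed segment $L_z$ so traced lies in $\overline D\cap B(x,1)$, and
$-2<g(z)<-c/2$. Put $d=\dist(\cdot,p(U))$, $\sigma_0=\sigma|_{B(x,2)}$, and
\[
f_1(z)=\sup_{u>0}\frac{\sigma_0(\{q:|\pi q-z|<3u\})}{u^n},\qquad
f_2(z)=\int_{\{q:\,|\pi q-z|<6d(q)/c\}}\frac{d\sigma_0(q)}{d(q)^n}.
\]
By the Hardy-Littlewood theorem $\|f_1\|_{L^{1,\infty}}\lesssim1$, and by Fubini's
theorem $\|f_2\|_{L^1}\lesssim1$. So for some $A\lesssim1$, the set
$U'=\{z\in U:f_1(z)+f_2(z)\le A\}$ has $|U'|\ge|U|/2$. We show that $g$ is
Lipschitz on $U'$, with a uniform constant. This suffices: extend $g|_{U'}$ to a
Lipschitz function $\tilde g$ on $\rn$, take $\rho(z)=(z,\tilde g(z))$, and note
that $H^n(p(U'))\gtrsim|U'|$.

Let $k\ge4/c$ be a large integer, depending on $A$. Let $z\ne z'$ in $U'$, and
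suppose that
\begin{equation}\label{range}
|z-z'|\le u\le\frac{g(z')-g(z)}{k+1}.
\end{equation}
Then $u<c/2\le1/4$. By $(a)$ there is a ball
$B(X,cu)\subset B(p(z'),u)\setminus\overline D$, and it lies in $\{t<0\}$. Let $J$
be the vertical segment of length $ku$ descending from $X$. Each point of $J$ is at
distance less than $2u$ from a point of $L_z$ of the same height. In particular,
the small balls used below lie in $B(x,2)$.

If $J$ missed $E$, it would miss $\overline D$, and every horizontal segment from
$J$ to $L_z$ would meet $E$. This would give $k$ disjoint balls of radius $u/2$,
centered on $E$ and contained in $\{q:|\pi q-z|<3u\}$. Then $f_1(z)\gtrsim k$,
which is false if $k$ is large enough.

So there is a point $q\in J\cap E$, and $d(q)\le|q-p(z')|\le(k+1)u$. Every point of
$B(q,cu)$ lies in, or directly below, the exterior ball $B(X,cu)$, and therefore
cannot belong to $p(U)$. Thus $d(q)\ge cu$. On $B(q,cu/2)$ we then have
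$cu/2<d<(k+2)u$ and $|\pi(\cdot)-z|<3u<6d/c$. By the ADR property, the set
$\{cu/2<d<(k+2)u\}$ contributes at least a constant $c'>0$ to the integral
$f_2(z)$, where $c'$ does not depend on $u$.

These sets are disjoint for $u=\lambda^i|z-z'|$, $i=0,1,2,\dots$, where
$\lambda=2(k+2)/c$. Hence at most $A/c'$ of these values of $u$ satisfy
\eqref{range}, and $g(z')-g(z)\le(k+1)\lambda^{A/c'}|z-z'|$. Exchanging $z$ and
$z'$ completes the proof.
\end{proof}

\end{document}
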